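\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\sg}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\cs}{C^*_r}
\newcommand{\lt}{\langle}
\newcommand{\rt}{\rangle}
\newcommand{\sect}[1]{\par\bigskip\noindent\textbf{\S #1}\par\nopagebreak}
\newcommand{\no}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\pr}{\par\smallskip\noindent\emph{Proof}:\ }
\newcommand{\qef}{\hfill\rule{.3em}{1.6ex}}

\begin{document}

\title{Fell bundles as hereditary subbundles\\ of semi-direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A saturated Fell bundle $E$ over a groupoid $\Gm$ describes an action of $\Gm$ by equivalence bimodules. Kumjian showed that when $\Gm$ is r-discrete the bimodules can be traded for isomorphisms: $\Gm$ acts on a bundle $\K(V)$ of algebras of compact operators, and the reduced crossed product is strongly Morita equivalent to $\cs(E)$ (see \cite[Cor.~4.5]{K}). He deduced this stabilization theorem from a Morita equivalence theorem for two complementary restrictions of a Fell bundle (\cite[Th.~4.2]{K}). Both results are proved below by one short argument.

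The proof in \cite{K} assembles a linking bundle out of balanced tensor products. Later treatments (see \cite{M}, \cite[Th.~3.7]{IKSW}, \cite[Th.~8.1]{HKQW}, \cite{D}) also cover groupoids which are not r-discrete, a case not considered here. They construct an equivalence of Fell bundles, from which one passes to C*-algebras by the equivalence theorems of \cite{MW}, \cite{MT} or \cite{SW}. Our point is that in the r-discrete case no intermediate bundle and no equivalence theorem is needed, because \emph{$E$ already lies inside the semi-direct product}. The fibers of $\K(V)$ are algebras of matrices with entries in $E$, the groupoid acts by relabeling rows and columns, and an element of $E_\gm$ is embedded by writing it in row $\gm$ and column $s(\gm)$.

The ingredients have a history. The bundle $\K(V)$ and its action are Kumjian's. For groups, matrices with a translation action are the smash product of \cite{CM} (see \cite{Q}, the kernels of \cite{A}, and \cite[Ch.~26]{Ex}, whose use of finite matrices we follow); the translation picture for groupoids occurs in \cite[\S 8]{HKQW}. For subbundles and hereditary subbundles over groups see \cite{A} and \cite[Ch.~21]{Ex}.

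In \S 1 we list the general facts that will be used, and in \S 2 we recall the objects which occur in the theorems. In \S 3 we give a condition for a subbundle to yield a full hereditary subalgebra (Prop.~3.4). In \S 4 this is applied twice, to obtain the Morita equivalence theorem (Th.~4.1) and the stabilization theorem (Th.~4.5). No result of \cite{K} is assumed, and neither separability nor principality is required.

\sect{1 Preliminaries}

\no{1.1} Throughout, $\Gm$ is a locally compact Hausdorff r-discrete groupoid with a Haar system (see \cite{R}). Thus the range and source maps $r,s$ are local homeomorphisms, and the unit space $\Gm^0$ is open and closed. The open sets on which $r$ and $s$ are injective, called \emph{open $\Gm$-sets}, form a base for the topology. We write $\gm^*$ for the inverse of $\gm$, and $\Gm_x=s^{-1}(x)$.

\no{1.2} Let $p:E\to X$ be a Banach bundle over a locally compact Hausdorff space, and $C_c(E)$ the space of its continuous sections with compact support. We use three standard facts (see \cite[Appendix~C, II.13.12, II.14]{FD}).
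\begin{itemize}
\item[i] Each $e\in E$ is a value of some $f\in C_c(E)$, which may be taken to be supported in any given neighborhood of $p(e)$.
\item[ii] A map $\psi$ from a topological space into $E$ is continuous at $y$ if, for every $\ep>0$, there is a continuous map $\psi'$ from a neighborhood of $y$ into $E$ such that $p\circ\psi'=p\circ\psi$ and $\|\psi-\psi'\|<\ep$ near $y$.
\item[iii] A subspace of $C_c(E)$ is uniformly dense if it is stable under multiplication by continuous functions and its values are dense in each fiber.
\end{itemize}

\no{1.3} For a Hilbert module $W$, $\Ll(W)$ denotes the C*-algebra of adjointable operators and $\K(W)$ the closed span of the operators $\te_{u,v}:w\mapsto u\lt v,w\rt$.

A C*-subalgebra $B\subset A$ is \emph{hereditary} if $BAB\subset B$, and \emph{full} if no proper closed ideal of $A$ contains it. If it is both, the closed span of $AB$, with inner products $uv^*$ and $u^*v$, is an $A$-$B$ equivalence bimodule. Hence $A$ and $B$ are strongly Morita equivalent.

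\sect{2 Fell bundles}

\no{2.1} A \emph{Fell bundle} is a Banach bundle $p:E\to\Gm$ with a continuous associative bilinear multiplication $E_\al\times E_\bt\to E_{\al\bt}$ (for composable $\al,\bt$) and a continuous conjugate linear involution $E_\gm\to E_{\gm^*}$, such that
$$\|ab\|\le\|a\|\,\|b\|,\qquad (ab)^*=b^*a^*,\qquad \|a^*a\|=\|a\|^2,\qquad a^*a\ge0.$$
It is \emph{saturated} if $E_\al E_\bt$ is always total in $E_{\al\bt}$. The restriction $E^0$ of $E$ to $\Gm^0$ is a C*-algebra bundle. Each $E_\bt$ is a Hilbert $E_{s(\bt)}$-module, with inner product $a^*b$, on which $E_{r(\bt)}$ acts by adjointable operators. In particular $b^*a^*ab\le\|a\|^2b^*b$ whenever $ab$ is defined.

\no{2.2} An \emph{action} of $\Gm$ on a C*-algebra bundle $A$ over $\Gm^0$ is a family of *-isomorphisms $\sg_\gm:A_{s(\gm)}\to A_{r(\gm)}$ such that $\sg_{\gm\eta}=\sg_\gm\sg_\eta$ and $(\gm,a)\mapsto\sg_\gm(a)$ is continuous. The \emph{semi-direct product} $\Gm\times_\sg A$ is the Fell bundle $\{(\gm,a)\in\Gm\times A: a\in A_{s(\gm)}\}$ with operations
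$$(\gm,a)(\eta,b)=(\gm\eta,\sg_{\eta^*}(a)b),\qquad (\gm,a)^*=(\gm^*,\sg_\gm(a^*)).$$

\no{2.3} For a Fell bundle $E$ and $x\in\Gm^0$, let $V_x$ be the Hilbert $E_x$-module $\bigoplus_{\al\in\Gm_x}E_\al$. A section $f\in C_c(E)$ restricts to a vector $f_x\in V_x$, and these vectors make $V$ a bundle of Hilbert modules. As usual, $\K(V)$ denotes the associated C*-algebra bundle. Its fibers are the algebras $\K(V_x)$, and its topology is determined by the continuous sections
$$\te_{f,g}:x\mapsto\te_{f_x,g_x},\qquad f,g\in C_c(E).$$

\sect{3 The associated C*-algebra}

\no{3.1} For a Fell bundle $E$, the space $C_c(E)$ is a *-algebra with a $C_0(E^0)$-valued inner product:
$$fg(\gm)=\sum_{\al\bt=\gm}f(\al)g(\bt),\quad f^*(\gm)=f(\gm^*)^*,\quad
\lt f,g\rt(x)=\sum_{\gm\in\Gm_x}f(\gm)^*g(\gm).$$
Its completion for $\|f\|_2=\|\lt f,f\rt\|^{1/2}$ is the Hilbert module $L^2(E)$. If $f,h\in C_c(E)$ and $f$ is supported in an open $\Gm$-set $U$, then
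\begin{equation}\label{bounds}
\|fh\|_2\le\|f\|_\infty\|h\|_2,\qquad \|hf\|_2\le\|f\|_\infty\|h\|_2 .
\end{equation}
Indeed, the nonzero values of $fh$ on $\Gm_x$ are single products $f(\al)h(\bt)$, with each $\bt\in\Gm_x$ occurring at most once, so the first inequality follows from 2.1. The second holds because $\lt hf,hf\rt$ vanishes off $s(U)$ and equals $f(\gm)^*\lt h,h\rt(r(\gm))f(\gm)$ at $s(\gm)$, for $\gm\in U$.

By a partition of unity such sections $f$ span $C_c(E)$. So for every $f\in C_c(E)$, left and right multiplication by $f$ extend to bounded linear maps $L_f$ and $R_f$ on $L^2(E)$, and $L_f$ has adjoint $L_{f^*}$. By definition $\cs(E)$ is the closure of $\{L_f:f\in C_c(E)\}$ in $\Ll(L^2(E))$; we usually write $f$ for $L_f$. By associativity, each $R_g$ commutes with $\cs(E)$.

\no{3.2 Def:} Let $D$ and $F$ be Fell bundles over $\Gm$. An \emph{embedding} is a continuous map $j:D\to F$ which preserves products and adjoints and maps each $D_\gm$ linearly and isometrically into $F_\gm$.

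The inverse of $j$ is continuous on $j(D)$ by 1.2ii: if $f\in C_c(D)$ passes through $d$, then $\|j^{-1}(y)-f(p(y))\|=\|y-j(f(p(y)))\|$ is small for $y$ near $j(d)$. We may therefore identify $D$ with its image and call it a \emph{subbundle} of $F$. Then $C_c(D)$ consists of those sections in $C_c(F)$ which take values in $D$.

\no{3.3 Prop:} If $D$ is a subbundle of $F$, the inclusion $C_c(D)\subset C_c(F)$ extends to an inclusion $\cs(D)\subset\cs(F)$.

\pr Let $B$ be the closure of $C_c(D)$ in $\cs(F)$. The closure of $C_c(D)$ in $L^2(F)$ is $L^2(D)$, and it is invariant under $B$. Restriction to it gives a *-homomorphism $B\to\cs(D)$ which is the identity on $C_c(D)$; it suffices to show that this is injective. If $b$ lies in the kernel, then for $d\in C_c(D)$ and $g\in C_c(F)$,
$$bL_d(g)=b(R_g(d))=R_g(b(d))=0.$$
Thus $bL_d=0$ for all $d$, so $bB=0$, and $bb^*=0$. \qef

\no{3.4 Prop:} Let $D$ be a subbundle of $F$ such that:
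\begin{itemize}
\item[i] $DFD\subset D$ (that is, $D$ is \emph{hereditary});
\item[ii] for each $x\in\Gm^0$ there is $\gm\in\Gm_x$ such that $F_{\gm^*}D_{r(\gm)}F_\gm$ is total in $F_x$.
\end{itemize}
Then $\cs(D)$ is a full hereditary subalgebra of $\cs(F)$.

\pr By i, $C_c(D)C_c(F)C_c(D)\subset C_c(D)$, so the subalgebra given by 3.3 is hereditary. Let $I$ be the closed ideal it generates. Then $I$ contains the products $f^*gh$, where $g\in C_c(D^0)$ and $f,h\in C_c(F)$ are supported in a common open $\Gm$-set $U$. Such a product is supported in $s(U)\subset\Gm^0$, and
$$f^*gh(s(\gm))=f(\gm)^*g(r(\gm))h(\gm)\qquad(\gm\in U).$$
Multiplying it by $\chi\in C(\Gm^0)$ amounts to multiplying $h$ by $\chi\circ s$. By ii, 1.2i and 1.2iii, these products span a uniformly dense subspace of $C_c(F^0)$. The uniform norm dominates the operator norm there by \eqref{bounds}, so $C_c(F^0)\subset I$.

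Now any $f\in C_c(F)$ supported in an open $\Gm$-set satisfies $f^*f\in C_c(F^0)\subset I$, and hence $f\in I$. Therefore $I=\cs(F)$. \qef

\sect{4 Morita equivalence}

\medskip\noindent
From now on $E$ is a saturated Fell bundle over $\Gm$. Let $\Delta$ be the groupoid with two units $0,1$ and exactly one arrow from any unit to any unit.

\no{4.1 Th} (\cite[Th.~4.2]{K})\textbf{:} Let $\varphi:\Gm\to\Delta$ be a continuous groupoid morphism such that every unit of $\Gm$ is the source of some $\gm$ with $\varphi(\gm)\notin\{0,1\}$. For $i=0,1$ let $E_i$ be the restriction of $E$ to $\varphi^{-1}(i)$. Then $\cs(E_0)$ and $\cs(E_1)$ are strongly Morita equivalent.

\pr The subgroupoid $\varphi^{-1}(i)$ is open and closed. Extending $E_i$ by zero fibers therefore gives a subbundle of $E$ with the same sections and the same C*-algebra as $E_i$. It satisfies 3.4i, since $\varphi^{-1}(i)$ contains every arrow whose range and source it contains. For $x\in\Gm^0$ there is $\gm\in\Gm_x$ with $\varphi(r(\gm))=i$: take $\gm=x$ if $\varphi(x)=i$, and use the hypothesis otherwise. By saturation, 3.4ii holds for this $\gm$. So both algebras are strongly Morita equivalent to $\cs(E)$, and hence to each other. \qef

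\no{4.2} We now write $\K(V_x)$ in terms of matrices. For $\al,\bt\in\Gm_x$ and $e\in E_{\al\bt^*}$, let $[\al,e,\bt]$ be the operator on $V_x$ which maps $E_\bt$ into $E_\al$ by $b\mapsto eb$ and vanishes on the other summands. It is adjointable, and
\begin{equation}\label{rules}
[\al,e,\bt]^*=[\bt,e^*,\al],\qquad
[\al,e,\bt]\,[\al',e',\bt']=
\begin{cases}[\al,ee',\bt']&\text{if }\bt=\al',\\ 0&\text{otherwise.}\end{cases}
\end{equation}
For $a\in E_\al$ and $b\in E_\bt$ one has $\te_{a,b}=[\al,ab^*,\bt]$. By saturation, therefore, the operators $[\al,e,\bt]$ lie in $\K(V_x)$ and span a dense *-subalgebra.

\no{4.3 Fact:} One has $\|[\al,e,\bt]\|=\|e\|$, and $[\al,e,\bt]\in\K(V)$ depends continuously on $(\al,e,\bt)$.

\pr The *-homomorphism $c\mapsto[\bt,c,\bt]$ on $E_{r(\bt)}$ is injective, because $E_\bt E_{\bt^*}$ is total in $E_{r(\bt)}$. Hence it is isometric, and
$$\|[\al,e,\bt]\|^2=\|[\bt,e^*e,\bt]\|=\|e\|^2.$$

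Fix $(\al,e,\bt)$, $\ep>0$, and open $\Gm$-sets $U\ni\al$ and $W\ni\bt$. By saturation and 1.2i there are finitely many $f_k,g_k\in C_c(E)$, supported in $U$ and $W$ respectively, with $\|e-\sum_kf_k(\al)g_k(\bt)^*\|<\ep$. For $(\al',e',\bt')$ near $(\al,e,\bt)$, the set $\Gm_{s(\al')}$ meets $U$ exactly in $\al'$ and $W$ exactly in $\bt'$, so
$$\Big\|[\al',e',\bt']-\sum_k\te_{f_k,g_k}(s(\al'))\Big\|
=\Big\|e'-\sum_kf_k(\al')g_k(\bt')^*\Big\|<\ep.$$
Continuity follows from 1.2ii. \qef

\no{4.4 Prop:} There is an action $\sg$ of $\Gm$ on $\K(V)$ given by
$$\sg_\gm[\al,e,\bt]=[\al\gm^*,e,\bt\gm^*]\qquad(\al,\bt\in\Gm_{s(\gm)},\ e\in E_{\al\bt^*}).$$

\pr For a finite set $S\subset\Gm_x$, let $M_S$ be the *-algebra of sums $T=\sum_{\al,\bt\in S}[\al,e_{\al,\bt},\bt]$. Compressing to the summands of $V_x$ and using 4.3 gives
$$\max\|e_{\al,\bt}\|\le\|T\|\le\sum\|e_{\al,\bt}\|.$$
So $T$ determines its entries and $M_S$ is a C*-algebra. Let $s(\gm)=x$. Since $(\al\gm^*)(\bt\gm^*)^*=\al\bt^*$, the rules \eqref{rules} show that the stated formula defines a *-isomorphism $M_S\to M_{S\gm^*}$, which is necessarily isometric. The union of the $M_S$ is dense in $\K(V_x)$, and that of the $M_{S\gm^*}$ is dense in $\K(V_{r(\gm)})$. We thus obtain a *-isomorphism $\sg_\gm$ between these algebras, and the formula gives $\sg_{\gm\eta}=\sg_\gm\sg_\eta$.

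To prove continuity at $(\gm,T)$, choose a finite sum $\sum_k[\al_k,e_k,\bt_k]$ within $\ep$ of $T$. Using local inverses of $s$ and 1.2i, extend each triple to a continuous family of triples $(\al_k(y),e_k(y),\bt_k(y))$, with $\al_k(y),\bt_k(y)\in\Gm_y$, for $y$ near $s(\gm)$. Put
$$t(y)=\sum_k[\al_k(y),e_k(y),\bt_k(y)].$$
By 4.3 and the formula for $\sg$, both $t$ and $\eta\mapsto\sg_\eta(t(s(\eta)))$ are continuous. For $(\eta,T')$ near $(\gm,T)$,
$$\|\sg_\eta(T')-\sg_\eta(t(s(\eta)))\|=\|T'-t(s(\eta))\|<\ep,$$
so 1.2ii applies. \qef

\smallskip
This is the action of \cite[4.4]{K}: for $a\in E_\al\subset V_{r(\gm)}$, $b\in E_\bt\subset V_{s(\gm)}$ and $c\in E_\gm$, our formula reads $\sg_\gm(\te_{ac,b})=\te_{a,bc^*}$.

\no{4.5 Th} (cf.\ \cite[Cor.~4.5]{K})\textbf{:} The map
$$j:E\to\Gm\times_\sg\K(V),\qquad j(e)=(\gm,[\gm,e,s(\gm)])\quad(e\in E_\gm),$$
identifies $\cs(E)$ with a full hereditary subalgebra of $\cs(\Gm\times_\sg\K(V))$. In particular, these two C*-algebras are strongly Morita equivalent.

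\pr By 4.3, $j$ is continuous and is a linear isometry on each fiber. For $e\in E_\gm$ and $d\in E_\eta$ with $s(\gm)=r(\eta)$,
\begin{align*}
j(e)j(d)&=(\gm\eta,\,[\gm\eta,e,\eta]\,[\eta,d,s(\eta)])=j(ed),\\
j(e)^*&=(\gm^*,\,\sg_\gm[s(\gm),e^*,\gm])=(\gm^*,\,[\gm^*,e^*,r(\gm)])=j(e^*).
\end{align*}
So $j$ is an embedding, and it remains to check the two conditions of 3.4.

For i, let $z=(\gm,[\al,e,\bt])$, $c\in E_\zeta$ and $d\in E_\eta$, where $\zeta\gm\eta$ is defined. Then
\begin{align*}
j(c)z&=(\zeta\gm,\,[\zeta\gm,c,\gm]\,[\al,e,\bt]),\\
zj(d)&=(\gm\eta,\,[\al\eta,e,\bt\eta]\,[\eta,d,s(\eta)]).
\end{align*}
The first product vanishes unless $\al=\gm$, and the second unless $\bt=s(\gm)$. If both equalities hold, then $z=j(e)$. So $j(c)zj(d)$ always lies in the closed subspace $j(E_{\zeta\gm\eta})$. The elements $z$ are total in the fiber over $\gm$, and i follows.

For ii, take $\gm=x$. The products
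$$[\al,a,x]\,[x,c,x]\,[x,b^*,\bt]=\te_{ac,b},$$
with $\al,\bt\in\Gm_x$, $a\in E_\al$, $b\in E_\bt$ and $c\in E_x$, are total in the fiber $\K(V_x)$, and their middle factors lie in $j(E_x)$. \qef

\no{4.6 Remark:} Prop.~3.3 takes the place of the treatment of conditional expectations in \cite[3.6--3.12]{K}; its proof is the classical separating vector argument for the regular representation of a group. The proof of fullness in 3.4 follows that of \cite[Th.~4.2]{K}. When $\Gm$ is a discrete group, duality (see \cite{Kt}, \cite{Q}) identifies the crossed product with $\cs(E)\otimes\K(\ell^2(\Gm))$, which contains $\cs(E)$ as the corner cut out by a rank one projection. The map $j$ writes such a corner down directly, without recourse to duality.

\end{document}
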